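\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A critical length for spontaneous supersymmetry breaking in $S^{1}\times R^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the length $L$ of the circle in $S^{1}\times R^{3}$ can control
spontaneous supersymmetry breaking in a renormalizable, anomaly free $N=1$
theory with no explicit breaking term. In the $SU(4)\times U(1)$ model with
Fayet--Iliopoulos parameter $\xi$, supersymmetry is unbroken to all orders of
perturbation theory for $L<L_{c}=1/\sqrt{3\xi}$ and is spontaneously broken
for $L>L_{c}$. We find the global minimum of the leading order potential in
closed form. When the Yukawa coupling is small enough there is also a first
order transition, at a second length that we compute. Finally, we prove that a
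non abelian gauge group is necessary: for anomaly free abelian theories of any
rank, with any superpotential and any flavor twist, the supersymmetric vacuum
equations are solvable either for every $L$ or for none.
\end{abstract}

\section*{\protect \Large Introduction}

A flat spacetime with a compact spatial dimension admits twisted as well as
untwisted fields \cite{isham}, and quantum effects in it depend on the length
$L$ of that dimension. If bosons and fermions are twisted differently, the
boundary conditions themselves violate supersymmetry. If whole superfields are
twisted, the supercharges survive. One can then ask whether the vacuum is
supersymmetric, and whether the answer can change as $L$ grows.

Oikonomou \cite{oik1} examined this question at one loop, in a Wess--Zumino
model with one twisted and one untwisted superfield, and found that
supersymmetry is preserved. After adding a hard breaking term he found a
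critical length, quoted for one numerical choice of parameters, beyond which a
second minimum lies lowest. Further hard terms were considered in \cite{oik2}.
Such terms remove the conserved supercharges, so the breaking is explicit at
every $L$. In the models of Sakamoto, Tachibana and Takenaga \cite{sakamoto}
the breaking is spontaneous and there is a critical radius. That radius,
however, concerns translation invariance, and supersymmetry is broken on both
sides of it. For supersymmetric gauge theories on a circle the usual
expectation is a smooth dependence on $L$ \cite{ahiss,poppitz}. The work
closest to ours is that of Arabi Ardehali and Resnick \cite{ar,ardehali}.
Building on \cite{dorey,is}, and extending results also found in \cite{hly},
they derive the perturbative vacuum equations on $S^{1}\times R^{3}$ with
Fayet--Iliopoulos (FI) terms \cite{fi} and solve them in examples. In the FI
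example of \cite{ardehali} the vacua rearrange as $L$ varies, but
supersymmetric ones remain.

We take those equations as input and obtain two results which, to our
knowledge, are new. The first is a theory with an exactly supersymmetric
Lagrangian whose supersymmetric vacua disappear at a critical length, together
with its vacuum energy (\ref{main}). The second is that this cannot happen in
any Wess--Zumino model or anomaly free abelian gauge theory. Like the analysis
of \cite{oik1}, both are perturbative statements. Non perturbative effects are
discussed at the end.

Our model has gauge group $U(4)$ and four chiral superfields,
\begin{equation}
Q\in\mathbb{C}^{4},\qquad A\in(\Lambda^{2}\mathbb{C}^{4})^{*},\qquad
P\in\Lambda^{3}\mathbb{C}^{4},\qquad S\in(\Lambda^{4}\mathbb{C}^{4})^{*},
\end{equation}
with $U(1)$ charges $1,-2,3,-4$. Denoting them collectively by $\Phi$, the
Lagrangian is
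\begin{equation}
\mathcal{L}=\mathcal{L}_{\rm gauge}
+[\Phi^{\dagger}\exp(2\mathcal{V})\Phi-2\xi\tr\mathcal{V}]_{D}
+\big([\lambda\,S\,P\wedge Q]_{F}+{\rm H.c.}\big),
\label{lagr}
\end{equation}
where $\mathcal{V}$ is the vector superfield, $\xi>0$ and $\lambda\neq0$. Up
to charge conjugation this is the 4--1 model of \cite{dnns,pt}, with an FI
term. On a diagonal generator $a={\rm diag}(a_{1},\dots,a_{4})$ the fifteen
weights are $(-1)^{|I|+1}\sum_{i\in I}a_{i}$, where $I$ runs over the non
empty subsets of $\{1,2,3,4\}$. The sum of the weights and the sum of their
cubes are fourth finite differences of polynomials of degree less than four,
so both vanish. The theory is therefore anomaly free, and $\xi$ is not
renormalized \cite{fischler}.

We use the same letters for the scalar components, and represent $P$ by the
vector $p$ for which $P\wedge Q=p^{\dagger}Q$. The $D$ terms form the
Hermitian matrix
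\begin{equation}
\mathcal{D}=M-N-\xi\mathbf{1},\qquad
M=QQ^{\dagger}+|p|^{2}\mathbf{1}-pp^{\dagger}.
\end{equation}
Here $N$ is the contribution of $A$ and $S$. We only need that it is positive
semidefinite, which holds because a positive generator acts negatively on
these two fields. With $g$ and $e$ the $SU(4)$ and $U(1)$ couplings, the tree
potential is
\begin{align}
V&=V_{D}+|\lambda|^{2}\big(|p^{\dagger}Q|^{2}+|S|^{2}|p|^{2}+|S|^{2}|Q|^{2}\big),
\label{pot}\\
V_{D}&=\frac{g^{2}}{4}\tr\Big(\mathcal{D}-\frac{\tr\mathcal{D}}{4}\mathbf{1}\Big)^{2}
+\frac{e^{2}}{2}(\tr\mathcal{D})^{2}.\notag
\end{align}
For a unit vector $v$, the traceless part of $vv^{\dagger}$ has squared norm
$3/4$. The Cauchy--Schwarz inequality then gives
\begin{equation}
V_{D}\geq\gamma\,(v^{\dagger}\mathcal{D}v)^{2},\qquad
\frac{1}{\gamma}=\frac{3}{g^{2}}+\frac{1}{8e^{2}}.
\label{cs}
\end{equation}

We first minimize $V$ in Minkowski space. For $A=S=0$, $p=\sqrt{x}\,v$ and
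$Q=\sqrt{y}\,v$ it equals
\begin{equation}
f(x,y)=\frac{g^{2}}{16}\big[3(x-y)^{2}+4\kappa xy\big]
+\frac{e^{2}}{2}(3x+y-4\xi)^{2},\qquad
\kappa=\frac{4|\lambda|^{2}}{g^{2}}.
\label{f}
\end{equation}
On the line $y=0$ the minimum is $\gamma\xi^{2}$, reached at
$x=4\gamma\xi/g^{2}$.

No other configuration lies below the minimum of $f$ over $x,y\geq0$. Indeed,
on a plane containing $p$ and $Q$ the matrix $M$ has eigenvalues
$m_{1}\leq m_{2}$, with $m_{1}m_{2}=|p^{\dagger}Q|^{2}$ and
$m_{2}\geq|p|^{2}$. On the orthogonal plane it equals $|p|^{2}$. In an
eigenbasis of $M$, let $y$ be the diagonal entry of $M-N$ belonging to
$m_{1}$, and let $x$ be the average of the other three. Then $y\leq m_{1}$ and
$x\leq m_{2}$. If $x$ or $y$ is negative, some diagonal entry of $\mathcal{D}$
is below $-\xi$, and (\ref{cs}) gives $V\geq\gamma\xi^{2}$. Otherwise
$V\geq f(x,y)$, because $xy\leq|p^{\dagger}Q|^{2}$ and replacing $M-N$ by
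${\rm diag}(y,x,x,x)$ cannot increase $V_{D}$.

For $\kappa\leq2$ and fixed $3x+y\geq0$, the square bracket in (\ref{f}) is
smallest at $x:y=(6-\kappa):(6-3\kappa)$, where it equals
$(3x+y)^{2}\kappa(3-\kappa)/(12-3\kappa)$. Minimizing over $3x+y$, we find the
Minkowski vacuum energy $\gamma_{0}\xi^{2}$, with
\begin{equation}
\frac{1}{\gamma_{0}}=\frac{1}{\gamma}
+\frac{3(2-\kappa)^{2}}{g^{2}\kappa(3-\kappa)}\quad(\kappa\leq2),
\qquad\qquad\gamma_{0}=\gamma\quad(\kappa\geq2).
\label{gamma0}
\end{equation}
The second case follows from the first, since $f$ is non decreasing in
$\kappa$ and $f(x,0)$ does not depend on it. Thus in Minkowski space
supersymmetry is spontaneously broken at tree level.

We now make one spatial dimension a circle of length $L$. For later use we
consider any anomaly free gauge theory, with scalars $\varphi_{i}$ of weights
$q_{i}$ and with boundary conditions
\begin{equation}
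\Phi_{i}(x_{1}+L)=\exp(2\pi i\theta_{i})\,\Phi_{i}(x_{1}).
\end{equation}
The twist is a flavor symmetry, so it leaves the superpotential $W$ invariant.
The gauge field has a holonomy $\Omega=\exp(2\pi ia)$ around the circle, and
the Kaluza--Klein masses of $\Phi_{i}$ are $2\pi(n+u_{i})/L$, with
$u_{i}=q_{i}\cdot a+\theta_{i}$. The sum over images of the scalar propagator
gives the finite size part of $\langle|\varphi_{i}|^{2}\rangle$,
\begin{equation}
\sum_{n\neq0}\frac{\exp(2\pi inu_{i})}{4\pi^{2}n^{2}L^{2}}
=\frac{B(u_{i})}{2L^{2}},\qquad B(u)=\{u\}^{2}-\{u\}+\frac{1}{6},
\end{equation}
where $\{u\}$ is the fractional part. The $D$ terms are therefore shifted by
$H/L^{2}$, where
\begin{equation}
H(a)=\frac{1}{2}\sum_{i}q_{i}\,B(q_{i}\cdot a+\theta_{i}).
\label{H}
\end{equation}
This function is continuous. Its quadratic terms cancel because the cubic
anomaly does, so it is affine between the walls $u_{i}\in\mathbb{Z}$.

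We use two known facts \cite{is,ar,ardehali}. First, suppose that the scalars
vanish and that all charged modes, including the vector ones, are massive.
Then the coefficient $H/L^{2}-\xi$ of the auxiliary field is one loop exact,
and its zeros are supersymmetric vacua to all orders of perturbation theory.
Second, on a wall the massless scalars may condense, and their tree level $D$
term $\mu(\varphi)$ is added to the same coefficient. The semiclassical vacuum
equations are thus
\begin{equation}
\mu(\varphi)+\frac{H(a)}{L^{2}}=\xi,\qquad
\partial_{i}W(\varphi)=0,\qquad
\varphi_{i}=0\ \text{ unless }\ u_{i}\in\mathbb{Z}.
\label{vac}
\end{equation}

By weak coupling we mean that the gauge couplings and $W$ are of order
$\epsilon\to0$, with $\xi L^{2}$ fixed. The Kaluza--Klein mass terms carry no
power of $\epsilon$, so in this limit they impose the last condition in
(\ref{vac}). The energy density at the leading order $\epsilon^{2}/L^{4}$ is
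then the tree potential with the shifted $D$ terms. Fluctuations of the light
modes, whose masses $m$ are of order $\epsilon/L$, contribute only at order
$m^{3}/L\sim\epsilon^{3}/L^{4}$.

In the model (\ref{lagr}) we take all fields periodic. The leading vacuum
energy $E(L)$ is the minimum of (\ref{pot}) over the scalars and over
$\Omega$, where now
\begin{equation}
\mathcal{D}=M-N+\frac{H}{L^{2}}-\xi\mathbf{1}.
\end{equation}
The scalars must be invariant under $\Omega$, and in particular
\begin{equation}
\Omega Q=Q,\qquad\Omega p=(\det\Omega)\,p.
\label{fixed}
\end{equation}
In an eigenbasis of $\Omega$ we have $H={\rm diag}(H_{1},\dots,H_{4})$. With
$s=a_{1}+a_{2}+a_{3}+a_{4}$, equation (\ref{H}) reads
\begin{equation}
H_{i}=\frac{1}{2}\Big[B(a_{i})-\sum_{j\neq i}B(a_{i}+a_{j})
+\sum_{j\neq i}B(s-a_{j})-B(s)\Big].
\label{Hi}
\end{equation}

Suppose first that $t=\xi L^{2}<1/3$. Set all scalars to zero and take
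\begin{equation}
a_{i}=t+(1-3t)\,b_{i},\qquad b_{i}>0,\qquad b_{1}+b_{2}+b_{3}+b_{4}=1.
\label{simplex}
\end{equation}
Then $s=1+t$ and $s-a_{j}=1-(1-3t)b_{j}$, so every argument in (\ref{Hi})
except $s$ lies between $0$ and $1$. If $B$ were the polynomial
$u^{2}-u+1/6$ everywhere, the bracket would vanish, being a third finite
difference. The true value of $B(s)$ is smaller than the polynomial by
$2(s-1)$. Hence
\begin{equation}
H_{i}=s-1=\xi L^{2},
\end{equation}
and all $D$ and $F$ terms vanish. For distinct $b_{i}$ the gauge group is
broken to $U(1)^{4}$ and every charged mode is massive. By the first fact
quoted above, these are supersymmetric vacua to all orders. The simplex
(\ref{simplex}) shrinks to a point as $t\to1/3$.

To show that no vacuum of any kind takes its place, we need global bounds on
$H$. Put $a_{5}=-s$. The walls then take the symmetric form
\begin{equation}
a_{i}\in\mathbb{Z},\qquad a_{i}+a_{j}\in\mathbb{Z},\qquad
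i\neq j,\quad i,j=1,\dots,5,\qquad\sum_{i=1}^{5}a_{i}=0.
\end{equation}
They cut the space of the $a_{i}$ into compact convex cells, and $H$ is affine
on each cell. Every point is a convex combination of vertices of one cell, and
these can be chosen to lie on all the walls through the point. It is therefore
enough to know $H$ at the vertices.

To find the vertices, read the five coordinates modulo $1$. Each of the
following moves preserves all the wall conditions that hold at a given point.
\begin{enumerate}
\item[(i)] If values $x$ and $-x$ both occur, with $2x\notin\mathbb{Z}$,
shift the $n_{+}$ coordinates equal to $x$ by $\delta$ and the $n_{-}$
coordinates equal to $-x$ by $-\delta$.
\item[(ii)] If such an $x$ occurs and $-x$ does not, shift any one coordinate
equal to $x$.
\item[(iii)] If exactly one coordinate equals $1/2$, shift it. If exactly two
do, shift them by $\delta$ and $-\delta$.
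\end{enumerate}
Different moves act on disjoint sets of coordinates, and $\sum a_{i}=0$ is a
single constraint. So at a vertex there is at most one move, and it must
change $\sum a_{i}$.

If all coordinates are $0$ or $1/2$, the number of halves is even, and by
(iii) it is not two. Suppose instead that some coordinate has
$2x\notin\mathbb{Z}$. There must be a second such coordinate, since the sum is
zero, so the single move is of type (i) with $n_{+}\neq n_{-}$. It involves at
least three coordinates. By (iii) the remaining ones are $0$, and so
$(n_{+}-n_{-})x\in\mathbb{Z}$. This requires $|n_{+}-n_{-}|\geq3$, which means
$\{n_{+},n_{-}\}=\{4,1\}$ and $x=\pm1/3$. Up to permutations of
$a_{1},\dots,a_{4}$, the possible vertices and the values of (\ref{Hi}) are
therefore
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
(a_{1},a_{2},a_{3},a_{4})\bmod1&(H_{1},H_{2},H_{3},H_{4})\\ \hline
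(0,0,0,0)&(0,0,0,0)\\
\frac12(1,1,1,1)&-\frac12(1,1,1,1)\\
\frac12(0,1,1,1)&\frac12(1,0,0,0)\\
\pm\frac13(-1,1,1,1)&-\frac13(1,0,0,0)\\
\pm\frac13(1,1,1,1)&\frac13(1,1,1,1)
\end{array}
\end{equation}
From this table we read off
\begin{align}
H_{2}+H_{3}+H_{4}&\leq1&&\text{for all }a,\label{b1}\\
H_{1}&\leq\tfrac13&&\text{if }a_{2}+a_{3}+a_{4}\in\mathbb{Z},\label{b2}\\
H&=0&&\text{if }a_{1}\in\mathbb{Z}\text{ and }s\in\mathbb{Z}.\label{b3}
\end{align}
Only the last row saturates (\ref{b1}) or (\ref{b2}). Any two vertices of that
type are strictly separated by a wall $a_{i}\in\mathbb{Z}$ or
$a_{1}+a_{2}\in\mathbb{Z}$, so a cell contains at most one of them. Both
inequalities are thus strict unless $\Omega$ is one of
$\Omega_{\pm}=\exp(\pm2\pi i/3)\mathbf{1}$.

We can now minimize the potential for $t\geq1/3$. Write
$\xi_{L}=\xi-1/(3L^{2})\geq0$. There are three cases.

If $p=0$, choose an eigenbasis of $\Omega$ whose last three vectors are
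orthogonal to $Q$. Then $M_{jj}=0$ for $j=2,3,4$, and by (\ref{b1}) one of
these $j$ has $\mathcal{D}_{jj}\leq-\xi_{L}$. By (\ref{cs}),
$V\geq\gamma\xi_{L}^{2}$.

If $p\neq0$ and $p^{\dagger}Q=0$, take $p/|p|$ as the first eigenvector. Then
$M_{11}=0$, and (\ref{fixed}) says that $a_{2}+a_{3}+a_{4}\in\mathbb{Z}$. By
(\ref{b2}) we have $\mathcal{D}_{11}\leq-\xi_{L}$, and again
$V\geq\gamma\xi_{L}^{2}$. In both of these cases equality requires
$\Omega=\Omega_{\pm}$.

If $p^{\dagger}Q\neq0$, the eigenvectors $p$ and $Q$ of the unitary matrix
$\Omega$ have the same eigenvalue. By (\ref{fixed}), $\Omega$ has the
eigenvalue $1$ and $\det\Omega=1$. Then $H=0$ by (\ref{b3}), the potential is
that of Minkowski space, and $V\geq\gamma_{0}\xi^{2}$.

Both bounds are attained. At $\Omega=\Omega_{\pm}$ the field $P$ is allowed,
and the potential for $P$ alone is $f(x,0)$ with $\xi$ replaced by $\xi_{L}$.
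Its minimum is $\gamma\xi_{L}^{2}$. At $\Omega=\mathbf{1}$ all fields are
allowed and $H=0$, which gives $\gamma_{0}\xi^{2}$. Together with
(\ref{simplex}), this proves our main result:
\begin{equation}
E(L)=
\begin{cases}
0,&L\leq L_{c},\\[4pt]
\xi^{2}\min\Big\{\gamma\Big(1-\dfrac{L_{c}^{2}}{L^{2}}\Big)^{2},\ \gamma_{0}\Big\},&L\geq L_{c},
\end{cases}
\qquad\quad L_{c}=\frac{1}{\sqrt{3\xi}}.
\label{main}
\end{equation}
The energy is positive exactly when $L>L_{c}$, and $L_{c}$ does not depend on
$g$, $e$ or $\lambda$.

If $|\lambda|^{2}\geq g^{2}/2$, then $\gamma_{0}=\gamma$ and the vacuum stays
at $\Omega_{\pm}$ for all $L>L_{c}$. If $|\lambda|^{2}<g^{2}/2$, then
$\gamma_{0}<\gamma$ by (\ref{gamma0}), and the two branches of (\ref{main})
cross at
\begin{equation}
L_{1}=\frac{L_{c}}{\sqrt{1-\sqrt{\gamma_{0}/\gamma}}}.
\label{L1}
\end{equation}
At this length $\mathrm{d}E/\mathrm{d}L$ is discontinuous, and the gauge
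invariant order parameter $\det\Omega$ jumps from $\exp(\pm2\pi i/3)$ to $1$.
The three cases above show that no global minimum at $L_{1}$ has any other
value of $\det\Omega$. Every path between the two phases therefore crosses a
barrier, and the transition is of first order. As $\kappa\to0$, $L_{1}$
approaches $L_{c}$.

Next we show that an abelian theory cannot have a critical length of this
kind. Let the gauge group be $U(1)^{r}$ with $r\geq0$, so that
$\mu(\varphi)=\sum_{i}q_{i}|\varphi_{i}|^{2}$ and $\xi$ is a vector. Let $W$
be any polynomial invariant under the gauge group and the twist, and assume
that $\sum_{i}q_{i}\otimes q_{i}\otimes q_{i}=0$. Let $Z(a)$ be the set of $i$
with $u_{i}\in\mathbb{Z}$. We call $(a,\varphi)$ admissible if it satisfies
the last two conditions in (\ref{vac}), that is, if $\partial W=0$ and
$\supp\varphi\subset Z(a)$. These conditions do not involve $L$, so we may
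assume that admissible pairs exist. Define
\begin{equation}
\Delta(z)=\min_{(a,\varphi)\ {\rm admissible}}
\big|\xi-zH(a)-\mu(\varphi)\big|,\qquad z=\frac{1}{L^{2}},
\end{equation}
using any Euclidean inner product, which also serves to identify charges with
holonomies. We shall prove that
\begin{equation}
\Delta(z)=\Delta(0)\qquad\text{for all }z\geq0.
\label{nogo}
\end{equation}

We need a standard property of complexified gauge orbits \cite{atiyah,luty}:
\begin{quote}
$(\ast)$ If $(a,\varphi)$ is admissible and $c_{i}\geq0$ for
$i\in\supp\varphi$, there is an admissible $(a,\varphi')$ with
$\mu(\varphi')=\sum c_{i}q_{i}$.
\end{quote}
To see this, let
$\Psi(y)=\sum_{i\in\supp\varphi}\big(|\varphi_{i}|^{2}\exp(q_{i}\cdot y)-c_{i}\,q_{i}\cdot y\big)$.
Each term is bounded below. If $y_{n}$ minimizes $\Psi(y)+|y|^{2}/n$, then
$|y_{n}|^{2}/n$ is bounded, so $\nabla\Psi(y_{n})=-2y_{n}/n\to0$. Also
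$\Psi(y_{n})\leq\Psi(0)$, so each $q_{i}\cdot y_{n}$ in the sum is bounded
above. The configurations $\varphi_{i}\exp(q_{i}\cdot y_{n}/2)$ are thus
bounded. They are critical points of $W$, and any limit point is the required
$\varphi'$.

By $(\ast)$, the pairs $(a,\mu(\varphi))$ fill a finite union of products of
a closed subset of the holonomy torus with a closed polyhedral cone. This set
is closed, and the minimum defining $\Delta$ is attained. Fix $z>0$ and a
minimizing pair $(a,\varphi)$, and put
\begin{equation}
d=\xi-zH(a)-\mu(\varphi),\qquad w_{i}=q_{i}\cdot d.
\end{equation}
Our aim is to show that $d\cdot H(a)=0$. By $(\ast)$ each non zero coefficient
$|\varphi_{i}|^{2}$ in $\mu$ can be varied in both directions, so
\begin{equation}
w_{i}=0\qquad\text{for }i\in\supp\varphi.
\label{w0}
\end{equation}
Moreover, there is no critical point $\varphi+\psi$ of $W$ with $\psi\neq0$
supported on fields of $Z(a)$ that have $w_{i}>0$. Otherwise $(\ast)$ would
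let us add a small positive multiple of such a $q_{i}$ to $\mu$, which lowers
$|d|$.

Take $c>0$, and let $\psi$ range over the fields of $Z(a)$ with
$w_{i}\geq c$. In every monomial of $W$ the $w_{i}$ add up to zero and the
$u_{i}$ add up to an integer. By (\ref{w0}), $\partial_{j}W(\varphi+\psi)$ can
therefore depend on $\psi$ only if $j\in Z(a)$ and $w_{j}\leq-c$. All these
polynomials vanish at $\psi=0$. If there were fewer of them than unknowns,
they would have a common zero $\psi\neq0$, which we have just excluded. Hence
\begin{equation}
\#\{i\in Z(a):w_{i}\geq c\}\leq\#\{j\in Z(a):w_{j}\leq-c\}.
\end{equation}
Multiplying by $2c$ and integrating over $c>0$, we get
\begin{equation}
\sum_{i\in Z(a)}w_{i}|w_{i}|\leq0.
\label{count}
\end{equation}

We now vary the holonomy. Because the cubic anomaly vanishes, for small $y$ we
have exactly $H(a+y)=H(a)+h(y)$, where
\begin{equation}
h(y)=\sum_{i\notin Z(a)}\Big(\{u_{i}\}-\frac12\Big)q_{i}\,(q_{i}\cdot y)
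-\frac12\sum_{i\in Z(a)}q_{i}\,|q_{i}\cdot y|.
\label{h}
\end{equation}
Let $Y$ be the subspace orthogonal to the charges in $\supp\varphi$. For
$y\in Y$ the pair $(a+y,\varphi)$ is admissible, so minimality gives
$d\cdot h(y)\leq0$. By (\ref{w0}) we may take $y=\pm d$. On the other hand,
(\ref{count}) and (\ref{h}) give
\begin{equation}
d\cdot h(d)+d\cdot h(-d)=-\sum_{i\in Z(a)}w_{i}|w_{i}|\geq0.
\end{equation}
Therefore $d\cdot h(d)=0$. For $y\in Y$ and small $\eta$ of either sign,
(\ref{h}) then yields
\begin{equation}
0\geq d\cdot h(d+\eta y)=\eta\;y\cdot h(d).
\end{equation}
So $h(d)$ is orthogonal to $Y$, which means that it is a linear combination of
the charges in $\supp\varphi$. For small $\tau>0$ we can thus move the
holonomy to $a+\tau d$ and use $(\ast)$ to change $\mu$ by $-z\tau h(d)$. The
result is a new minimizing pair with the same $d$.

The set of $\tau\geq0$ for which such a pair exists at $a+\tau d$ is closed.
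The argument just given applies at each of its points and extends it to the
right. It is therefore the whole half line. By (\ref{w0}), $d\cdot\mu=0$ for
each of these pairs, so for all $\tau\geq0$
\begin{equation}
d\cdot\xi-|d|^{2}=z\,d\cdot H(a+\tau d)
=\frac{z}{2}\sum_{i}w_{i}\,B(u_{i}+\tau w_{i}).
\end{equation}
The left side is constant. The right side averages to zero over $\tau$,
because $B$ is periodic with zero mean. Hence $d\cdot H(a)=0$.

Finally, we use $(a,\varphi)$ as a trial pair at another value $z'$. The cross
term vanishes, and
\begin{equation}
\Delta(z')^{2}\leq\Delta(z)^{2}+(z'-z)^{2}\max_{a}|H(a)|^{2}.
\end{equation}
For $z,z'>0$ the same inequality holds with the two exchanged, so $\Delta^{2}$
has zero derivative for $z>0$. Since $H$ is bounded, $\Delta$ is continuous at
$z=0$, and (\ref{nogo}) follows. In particular, the equations (\ref{vac}) have
a solution at a given length if and only if the tree level equations with the
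same twist have one. The supersymmetric model of \cite{oik1} is a case with
$r=0$, so its critical length could not have appeared without the hard term.

Both hypotheses of this result are needed. A single field of unit charge with
$W=0$ and $\xi<0$, which is anomalous, solves (\ref{vac}) only for
$|\xi|L^{2}\leq1/24$. In a non abelian theory it is $(\ast)$ that fails. In
our model the $D$ term $|p|^{2}\mathbf{1}-pp^{\dagger}$ of $P$ has rank three,
and the $F$ term of $S$ prevents $Q$ from supplying the missing direction.
Only the finite size term can cancel $\xi$ in that direction, and it provides
at most $1/(3L^{2})$.

The range of validity of (\ref{main}) is as follows. For each fixed
$L<L_{c}$ the vacuum energy vanishes to all orders. For $L>L_{c}$, equations
(\ref{main}) and (\ref{L1}) give the leading term at weak coupling. At small
but finite coupling they do not resolve the window
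$|\xi L^{2}-1/3|\lesssim\epsilon^{2}$, where the light modes are strongly
coupled. Beyond perturbation theory, the 4--1 model breaks supersymmetry
dynamically in Minkowski space \cite{dnns,pt}. We expect monopole instantons
\cite{ahw} to lift the vacua (\ref{simplex}) by an amount exponentially small
in $1/g^{2}$, as the independence of the Witten index from real parameters
\cite{is} also suggests. We have not computed this effect, and we do not claim
that supersymmetry is unbroken non perturbatively below $L_{c}$.

\section*{\protect \Large Conclusions}

A critical length for supersymmetry breaking in $S^{1}\times R^{3}$ does not
require an explicit breaking term. In the $SU(4)\times U(1)$ model with an FI
term, supersymmetry is unbroken to all orders of perturbation theory for
$L<1/\sqrt{3\xi}$ and spontaneously broken for larger $L$. The leading vacuum
energy, given by (\ref{main}), rises continuously from zero. For
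$|\lambda|^{2}<g^{2}/2$ a first order transition follows at the length
(\ref{L1}), where the holonomy jumps. The non abelian gauge group is
essential: in every Wess--Zumino model and every anomaly free abelian theory,
twisted or untwisted, the solvability of the vacuum equations is independent
of $L$.

\begin{thebibliography}{99}

\bibitem{isham} C.~J.~Isham, Proc. R. Soc. Lond. A {\bf 362} (1978) 383.

\bibitem{oik1} V.~K.~Oikonomou, \emph{Non trivial spacetime effects in a
supersymmetric model}, arXiv:hep-ph/0611079.

\bibitem{oik2} V.~K.~Oikonomou, \emph{Inverse and dynamical supersymmetry
breaking in $S^{1}\times R^{3}$}, arXiv:0901.3885.

\bibitem{sakamoto} M.~Sakamoto, M.~Tachibana and K.~Takenaga, \emph{A new
mechanism of spontaneous SUSY breaking}, arXiv:hep-th/9912229.

\bibitem{ahiss} O.~Aharony, A.~Hanany, K.~Intriligator, N.~Seiberg and
M.~J.~Strassler, \emph{Aspects of $N=2$ supersymmetric gauge theories in three
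dimensions}, arXiv:hep-th/9703110.

\bibitem{poppitz} E.~Poppitz and M.~\"Unsal, \emph{Chiral gauge dynamics and
dynamical supersymmetry breaking}, arXiv:0905.0634.

\bibitem{ar} A.~Arabi Ardehali and D.~J.~Resnick, \emph{Perturbative Coulomb
branches on $\mathbb{R}^{3}\times S^{1}$: the global D-term potential},
arXiv:2604.27066.

\bibitem{ardehali} A.~Arabi Ardehali, \emph{Perturbative holonomy potentials
and vacua in chiral supersymmetric gauge theories}, arXiv:2610.34240.

\bibitem{dorey} N.~Dorey and D.~Tong, \emph{Mirror symmetry and toric geometry
in three-dimensional gauge theories}, arXiv:hep-th/9911094.

\bibitem{is} K.~Intriligator and N.~Seiberg, \emph{Aspects of 3d
$\mathcal{N}=2$ Chern--Simons-matter theories}, arXiv:1305.1633.

\bibitem{hly} C.~Hwang, S.~Lee and P.~Yi, \emph{Holonomy saddles and
supersymmetry}, Phys. Rev. D {\bf 97} (2018) 125013.

\bibitem{fi} P.~Fayet and J.~Iliopoulos, Phys. Lett. B {\bf 51} (1974) 461.

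\bibitem{dnns} M.~Dine, A.~E.~Nelson, Y.~Nir and Y.~Shirman, \emph{New tools
for low energy dynamical supersymmetry breaking}, arXiv:hep-ph/9507378.

\bibitem{pt} E.~Poppitz and S.~P.~Trivedi, Phys. Lett. B {\bf 365} (1996) 125.

\bibitem{fischler} W.~Fischler, H.~P.~Nilles, J.~Polchinski, S.~Raby and
L.~Susskind, Phys. Rev. Lett. {\bf 47} (1981) 757.

\bibitem{atiyah} M.~F.~Atiyah, Bull. London Math. Soc. {\bf 14} (1982) 1.

\bibitem{luty} M.~A.~Luty and W.~Taylor, \emph{Varieties of vacua in classical
supersymmetric gauge theories}, arXiv:hep-th/9506098.

\bibitem{ahw} I.~Affleck, J.~A.~Harvey and E.~Witten, Nucl. Phys. B {\bf 206}
(1982) 413.

\end{thebibliography}

\end{document}
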